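# Capillary solitons of powers of the Gauss curvature and the capillary Blaschke–Santaló conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convex hypersurfaces in a half-space of $\mathbb R^{n+1}$ with an acute contact angle. For every $\alpha\ge 1/(n+2)$, every even soliton of the capillary $\alpha$-Gauss curvature flow is a spherical cap. On an interval of exponents containing $[2/(n+4),1]$, no symmetry is needed. We also prove the capillary Blaschke–Santaló inequality conjectured by Mei, Wang and Weng, with its equality case and without symmetry assumptions. The proofs build on the boundary-adapted frame which those authors introduced for $\alpha=1$.

## 1. Introduction

Fix $n\ge1$ and $\theta\in(0,\pi/2)$. Put $c=\cos\theta$, $s=\sin\theta$ and $E=E_{n+1}$, and write $x=(x',x_{n+1})$.

Let $\Sigma\subset\{x_{n+1}\ge0\}$ be a smooth compact strictly convex hypersurface meeting $\mathbb R^n=\{x_{n+1}=0\}$ at the constant angle $\theta$. Let $\widehat\Sigma$ be the convex body it encloses. The Gauss map $\nu$ is a diffeomorphism onto $S_\theta=\{x\in\mathbb S^n:x_{n+1}\ge c\}$. The unit spherical cap $C_\theta=S_\theta-cE$ has support function $\ell(x)=1-cx_{n+1}$. A set is *even* if it is invariant under $(x',x_{n+1})\mapsto(-x',x_{n+1})$.

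The capillary $\alpha$-Gauss curvature flow is $\partial_tX=-\mathcal K^\alpha(\nu-cE)$, where $\mathcal K$ is the Gauss curvature; see [MWW1, §5]. Put $p=1-1/\alpha$. Then $\Sigma$ shrinks homothetically to the origin exactly when its support function $h>0$ solves
$$
\det(\nabla^2h+hI)=\lambda\,(h/\ell)^{p-1}\ \text{ in }S_\theta,\qquad \partial_{\rm out}h=\cot\theta\;h\ \text{ on }\partial S_\theta \tag{1}
$$
for some $\lambda>0$.

The endpoint $p=-n-1$ is the Euler–Lagrange equation of a volume product. Let $\Omega\subset\{x_{n+1}\ge 0\}$ be a convex body, and let $z\in\mathbb R^n$ be an interior point of its vertical projection. For $\Omega=\widehat\Sigma$ this projection is the flat face. Let $h_z$ be the support function of $\Omega-z$, which is positive on $S_\theta$. Up to translation, the *capillary polar body* of [MWW1] is
$$
\Omega_z^*=\{r(x-cE):x\in S_\theta,\ 0\le r\le \ell(x)/h_z(x)\},\qquad 
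|\Omega_z^*|=\frac1{n+1}\int_{S_\theta}\frac{\ell^{n+2}}{h_z^{n+1}}\,dx .
$$

### Previous results

For closed hypersurfaces, Brendle, Choi and Daskalopoulos [BCD] proved that the solitons with $\alpha>1/(n+2)$ are spheres. At $\alpha=1/(n+2)$ they are ellipsoids. Ivaki and Milman [IM] found an integral proof for part of this range.

In the capillary case, Mei, Wang and Weng [MWW2] proved that the solitons with $\alpha=1$, that is $p=0$, are caps. Hu, Hu and Ivaki [HHI] showed that for every $p>-n-1$ a natural flow of even hypersurfaces subconverges to a solution of (1), but did not identify the limit. For even bodies and $p\ge0$, uniqueness can also be approached through the $L_p$ Brunn–Minkowski inequality, whose proof for $0\le p<1$ was recently announced in [O]. That inequality is not available for $p<0$, and I know of no earlier uniqueness theorem for (1) in this range.

Mei, Wang and Weng [MWW1, §2.2] proved a non-sharp upper bound for $\inf_z|\widehat\Sigma||\widehat\Sigma_z^*|$ and conjectured that caps are the only maximizers. Cabezas-Moreno, Hu and Ivaki [CHI] proved this for acute angles and *unconditional* bodies, those symmetric in each horizontal coordinate. They also showed that the product is unbounded for obtuse angles. For acute angles the conjecture remained open, even for even bodies.

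### New results

**Theorem 1.** *Let $p\ge-n-1$, and let $\Sigma$ solve (1). Suppose that every horizontal section of $\widehat\Sigma$ has its centroid on the $x_{n+1}$-axis, as it does when $\Sigma$ is even. Then $\Sigma=rC_\theta$ for some $r>0$.*

This covers the whole range $\alpha\ge1/(n+2)$ of [BCD]. It includes the endpoint, where the statement is false for $\theta=\pi/2$ because half-ellipsoids are solutions.

**Theorem 2.** *Let $-1-\frac n{1+c}\le p<0$, that is, $\frac{1+c}{n+2+2c}\le\alpha<1$. Then every solution $\Sigma$ of (1) is a cap $rC_\theta$.*

**Theorem 3 (capillary Blaschke–Santaló inequality).** *Every convex body $\Omega\subset\{x_{n+1}\ge0\}$ satisfies*
$$
\inf_z|\Omega|\,|\Omega_z^*|\le|\widehat C_\theta|^2 .
$$
*Equality holds if and only if $\Omega=z_0+r\widehat C_\theta$ with $z_0\in\mathbb R^n$ and $r>0$. If $\Omega$ is even, the infimum is attained at $z=0$.*

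**Corollary 4.** *Let $p>-n-1$. Starting from any even, smooth, strictly convex capillary hypersurface, the flow $\partial_tX=-(h/\ell)^p\mathcal K(\nu-cE)$, rescaled to constant volume, converges smoothly to a spherical cap.*

Without the centroid hypothesis, the classification remains open for $\alpha>1$ and for $\frac1{n+2}\le\alpha<\frac{1+c}{n+2+2c}$.

### Method

The key idea of [MWW2] is a frame, adapted to the boundary, that splits the position vector into $n$ horizontal Neumann modes and one vertical Dirichlet mode. Theorem 2 follows their argument, with new estimates for the means of the Neumann modes. That argument loses positivity below $p=-1-n/(1+c)$.

To reach $p=-n-1$ we sharpen both halves of the splitting. The horizontal modes are estimated on each horizontal section separately (Section 3). The Hardy inequality for the vertical mode is replaced by an identity adapted to the entire family of caps (Section 4).

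In Theorem 3 the same frame reduces capillary polarity to the Cauchy–Schwarz inequality. We then use Lehec's partition method [L] in the $n$ horizontal directions only.

## 2. The frame

Following [MWW2, Lemma 2.2], put
$$
\omega=\frac{(sx',\,x_{n+1}-c)}{\ell(x)} .
$$
This is a conformal diffeomorphism from $S_\theta$ onto the closed upper hemisphere $H$, with conformal factor $s/\ell$. From now on $\nabla$, $\operatorname{div}$ and $\Delta$ refer to the round metric of $H$. Set
$$
w=\omega_{n+1},\qquad a=1+cw=s^2/\ell,\qquad d\mu=a^{-n-1}d\omega=s^{-n-2}\ell\,dx .
$$
For the linear map $T(x',x_{n+1})=(x'/s,\,x_{n+1}/s^2)$ we have
$$
T(x-cE)=\omega/a,\qquad T^{-1}x=\ell\,(\omega+cE). \tag{2}
$$
Put $K=T\widehat\Sigma$ and $u=h/\ell$. By (2), $u(\omega)=\max_{X\in K}\langle X,\omega+cE\rangle$. Let $X(\omega)$ be the maximizer, and write
$$
X=(X',\tau),\qquad Y=\frac{\omega+cE}{u}=(Y',y),\qquad \sigma=\langle X',Y'\rangle=1-\tau y .
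$$
Here $\langle X,Y\rangle=1$ and $\langle dX,Y\rangle=\langle X,dY\rangle=0$. Since $du=\langle X,d\omega\rangle$,
$$
X=\nabla u+(u-c\tau)\omega,\qquad q:=\tau-\frac{uw}a=\frac{\langle\nabla u,\nabla w\rangle}{a}. \tag{3}
$$
On $\partial H$ we have $w=\tau=q=0$, so $u$ satisfies the Neumann condition. The hypersurface is a cap $rC_\theta$ exactly when $u$ is constant.

We use the centro-affine metric, as in [M]:
$$
g=\langle dX,dY\rangle=\frac{\langle dX,d\omega\rangle}u=\frac Au,\qquad A=\nabla^2u+(u-c\tau)I .
$$
This is the second fundamental form divided by the support function, so it is positive definite and invariant under linear maps. Write $D$ for its gradient and $\Gamma(f_1,f_2)=g(Df_1,Df_2)$.

Let $dV$ be the cone measure of the curved part of $\partial K$, that is, the area measure multiplied by the support function. Let $\operatorname{Div}$ be the divergence with respect to $dV$, and put $Lf=-\operatorname{Div}Df$.

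The measure $dV$ is a constant multiple of $h\det(\nabla^2h+hI)\,dx$, computed on $S_\theta$. So (1) says that $dV$ is a constant multiple of $u^pd\mu$. In that case
$$
\operatorname{Div}\xi=\operatorname{div}\xi+p\,\frac{\xi(u)}u-(n+1)c\,\frac{\xi(w)}a. \tag{4}
$$

Below, $1\le i\le n$ and $1\le j,l\le n+1$.

**Lemma 5.** *We have*
$$
\Gamma(X_j,Y_l)=\delta_{jl}-X_jY_l,\qquad LY=nY,\qquad D\tau=\frac ua\nabla w, \tag{5}
$$
$$
\sum_iX_i\,DX_i=u\nabla u-(cu+s^2\tau)D\tau. \tag{6}
$$
*In particular $\Gamma(\tau,y)=\sigma$. If (1) holds and $\varepsilon=n+1+p$, then*
$$
LX=nX+(n+2)\frac{cu}a\Big(E-\frac{w+c}a\,\omega\Big)-\varepsilon\Big(X-\frac ua\,\omega\Big). \tag{7}
$$

*Proof.* The vector $E_l-Y_lX$ is orthogonal to $Y$, so it is tangent to $\partial K$. Its scalar product with $dY$ is $dY_l$. Hence $dX(DY_l)=E_l-Y_lX$, which gives the first formula in (5).

The cone measure is the restriction of $\iota_X\mathrm{vol}$, and its contraction with $E_l-Y_lX$ is $\iota_{E_l}\iota_X\mathrm{vol}$. The exterior derivative of this form is $-n\,\iota_{E_l}\mathrm{vol}$, which restricts to $-nY_l\,dV$. Thus $LY=nY$.

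Next consider the tangent field on $H$
$$
\xi_j=E_j-\frac{\omega_j}a(\omega+cE)=\nabla\omega_j-\frac{c\omega_j}a\nabla w .
$$
It satisfies $\langle dX,\xi_j\rangle=dX_j$, so $DX_j=u\xi_j$. This gives the formula for $D\tau$. By (3) it also gives $\sum_jX_jDX_j=u\nabla u-c(u-c\tau)D\tau$, and (6) follows.

Finally,
$$
\xi_j(u)=X_j-\frac{u\omega_j}a,\qquad \xi_j(w)=\delta_{j,n+1}-\frac{(w+c)\omega_j}a,\qquad \operatorname{div}\xi_j=-\frac{n\omega_j+c\,\xi_j(w)}a .
$$
Substituting these into (4), with $\xi=u\xi_j$, gives (7). ∎

## 3. The horizontal modes

The horizontal modes of [MWW2] are, up to the factor $s$, the functions $X_i+c\tau\omega_i$. Working on sections lets us use the 1-forms $dX_i+c\omega_i\,d\tau$ in place of their differentials, although these forms need not be closed. The next lemma does not use (1).

**Lemma 6.** *If every horizontal section of $K$ has its centroid on the vertical axis, then*
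$$
\int_H\Big[\sum_i\Gamma(X_i,X_i)-n|X'|^2+2cu\tau\sigma-(a^2-s^2)\Gamma(\tau,\tau)\Big]dV\ge0. \tag{8}
$$

*Proof.* Let $K_t\subset\mathbb R^n$ be the section at height $t$. Below the top of $K$, it is smooth, positively curved if $n\ge 2$, and contains $0$ in its interior. Since $Y'$ is an outer normal of $K_t$, we have $\sigma>0$ away from the pole $\omega=E$.

The top point $X(E)$ is a limit of centroids, so it lies on the axis. Thus $X'$ and $Y'$ vanish at the pole. So do $d\tau$ and $dy$, because $\langle dX,Y\rangle=\langle X,dY\rangle=0$. The Hessian of $\sigma=\langle X',Y'\rangle$ at the pole is therefore $2g$. So $\sigma$ is comparable to the squared distance to the pole, and all integrands below are bounded.

Define
$$
\vartheta_i=dX_i+c\omega_i\,d\tau+\frac\tau\sigma X_i\,dy .
$$
We claim that
$$
\int\sum_i|\vartheta_i|_g^2\,dV\ge(n-1)\int\frac{|X'|^2}\sigma\,dV. \tag{9}
$$
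This is trivial for $n=1$, so let $n\ge2$.

The centro-affine metric of $\partial K_t$ is $g_t=\langle dX',d(Y'/\sigma)\rangle$, which is the restriction of $g/\sigma$. By the coarea formula, its cone measure satisfies $dV_t\,dt=\sigma\,dV$. The local Brunn–Minkowski inequality in $\mathbb R^n$, which goes back to Hilbert (see [IM, M]), states that
$$
\int_{\partial K_t}|df|^2_{g_t}\,dV_t\ge(n-1)\int_{\partial K_t}f^2\,dV_t\qquad\text{if }\int_{\partial K_t}f\,dV_t=0 .
$$
The function $f=X_i/\sigma$ has mean zero on every section. Indeed, for any smooth $\chi$, the divergence theorem for the field $\chi(\tau)X_iX$ on $K$ gives
$$
\int\chi(t)\int_{\partial K_t}f\,dV_t\,dt=\int\chi(\tau)X_i\,dV=\int_K\big((n+2)\chi(\tau)+\tau\chi'(\tau)\big)X_i\,dX=0 .
$$
On vectors tangent to $\partial K_t$ we have $\sigma\,df=\vartheta_i$. Hence $\sigma|df|^2_{g_t}\le|\vartheta_i|_g^2$. Integrating in $t$ and summing over $i$ proves (9).

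Now expand the left side of (9). We use
$$
\sum_i\omega_i\,dX_i=-(w+c)\,d\tau,\qquad \langle X',\omega'\rangle=u\sigma,\qquad 2c(w+c)-c^2(1-w^2)=a^2-s^2 .
$$
The result is
$$
\sum_i|\vartheta_i|^2_g=\sum_i\Gamma(X_i,X_i)+2cu\tau\sigma-(a^2-s^2)\Gamma(\tau,\tau)+\frac\tau\sigma\Gamma(|X'|^2,y)+\frac{\tau^2}{\sigma^2}|X'|^2\Gamma(y,y).
$$
Since $d(\tau/\sigma)=(d\tau+\tau^2dy)/\sigma^2$ and $Ly=ny$, the last two terms sum to
$$
\operatorname{Div}\Big(\frac\tau\sigma|X'|^2Dy\Big)+\Big(\frac{n-1}\sigma-n\Big)|X'|^2 .
$$
This vector field vanishes on $\partial H$ and tends to zero at the pole, so its divergence integrates to zero. Thus (9) gives (8). ∎

## 4. The vertical mode and the proof of Theorem 1

Assume the hypotheses of Theorem 1. Then $\varepsilon\ge0$ and $0\le\sigma\le1$.

On every cap $rC_\theta$ one has $\tau y=w(w+c)/(1+cw)$. This suggests defining a smooth function $\eta\ge0$ on $H$ by
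$$
\tau y=\frac{\eta(\eta+c)}{1+c\eta}. \tag{10}
$$
Put
$$
v=\eta+c,\qquad b=1+c\eta,\qquad N=v+\eta b .
$$
The right side of (10) has derivative $N/b^2>0$, so $\eta$ is well defined. Moreover, $\eta=w$ if and only if $q=0$.

Define
$$
\phi=s^2\tau+\frac1y\Big(\frac{a^2}b-s^2\Big),\qquad \psi=\frac{s^2\tau^2}y+\frac{c\tau v}{y^2},\qquad W=\sum_iX_i\,DX_i+\phi\,D\tau-\psi\,Dy .
$$
On $\partial H$, the Dirichlet condition $\tau=0$ gives $\eta=0$, $\psi=0$ and $\phi=c^2/y=cu$. By (6), $W=u\nabla u$ there, which is tangent to $\partial H$ by the Neumann condition. Hence $\int\operatorname{Div}W\,dV=0$.

Subtracting $\operatorname{Div}W$ from the integrand of (8), we obtain
$$
\int_H\mathcal I\,dV\ge0, \tag{11}
$$
where
$$
\mathcal I=\langle X',LX'-nX'\rangle+2cu\tau\sigma-(a^2-s^2)\Gamma(\tau,\tau)-\Gamma(\phi,\tau)+\phi L\tau+\Gamma(\psi,y)-ny\psi .
$$

**Proposition 7.** *At every point of $H$,*
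$$
\mathcal I\le-\frac{c\,(w+\eta)(\eta-w)^2}{b\,y^2}.
$$

*Proof.* Dilating $K$ preserves (1) up to the value of $\lambda$. It leaves $w,\eta,g,L$ unchanged and multiplies both sides by the square of the dilation factor. So we may assume that $y=1$ at the point considered. Derivatives are taken before this value is substituted.

Put
$$
\delta=\eta-w,\qquad k=\frac{v^2}b,\qquad \beta=1-\frac cN\ge0,\qquad J=\frac{cu(1-w^2)}{a^2}.
$$
At the point we have
$$
\begin{gathered}
u=w+c,\qquad a=s^2+cu,\qquad b=s^2+cv,\qquad \tau=\frac{\eta v}b,\qquad \sigma=\frac{1-\eta^2}b,\\
\psi=\tau k,\qquad \phi=k-\frac{c\delta(a+b)}b,\qquad q=\frac{\delta(u+a\eta)}{ab}=\frac{\delta(v+bw)}{ab}.
\end{gathered} \tag{12}
$$

*Step 1: the second-order terms form a square.* Regard $\phi$ as a function of $(\tau,y,a)$ and $\psi$ as a function of $(\tau,y)$. By (10), $\eta_\tau=b^2/N$ and $\eta_y=\tau b^2/N$. Hence
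$$
\phi_\tau=s^2-\frac{ca^2}N,\qquad \phi_y=s^2-\frac{a^2}b-\frac{c\tau a^2}N,\qquad \phi_a=\frac{2a}b,
$$
$$
\psi_\tau=2s^2\tau+cv+\frac{c\tau b^2}N,\qquad \psi_y=-s^2\tau^2-2c\tau v+\frac{c\tau^2b^2}N .
$$
Since $k+\tau b=vN/b$ and $k-\tau b=cv\sigma$,
$$
\psi_y+\beta k^2=\frac{v^2}{b^2}\big[v^2-s^2\eta^2-2c\eta b-c^2(1-\eta^2)\big]=0 .
$$
So in $\mathcal I$ the coefficient of $\Gamma(y,y)$ is $-\beta k^2$. The coefficient of $\Gamma(\tau,\tau)$ is $-(a^2-s^2)-\phi_\tau=-\beta a^2$.

By Lemma 5, $\Gamma(\tau,y)=\sigma$, $\Gamma(a,\tau)=cu(1-w^2)/a$ and $L\tau=n\tau+(n+2)J-\varepsilon q$. Using (7) for $LX'$ as well, we get
$$
\mathcal I=-\beta\,|a\,d\tau-k\,dy|_g^2+(n+2)\mathcal I_1+\mathcal I_2+\varepsilon\,\mathcal I_3, \tag{13}
$$
where
$$
\begin{aligned}
\mathcal I_1&=-\frac{cu^3\sigma}{a^2}+(\tau+J)\phi-\tau k,\\
\mathcal I_2&=\sigma\big(2cu\tau-2\beta ak+\psi_\tau-\phi_y\big)-\frac{2cu(1-w^2)}b+2\tau(k-\phi),\\
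\mathcal I_3&=-\big\langle X',X'-\tfrac ua\omega'\big\rangle-q\phi .
\end{aligned}
$$

*Step 2: the term $\mathcal I_1$.* We have $\tau+J=u^2/a^2+q$ and
$$
Jk-\frac{cu^3\sigma}{a^2}=\frac{cu}{a^2b}\big[(1-w^2)v^2-(1-\eta^2)u^2\big]=\frac{cu\delta}{a^2b}(va+ub).
$$
The formula for $\phi$ in (12) therefore gives
$$
\mathcal I_1=\frac{c\delta}b\Big[\frac{u\delta}a-(a+b)q\Big].
$$
The two formulas for $q$ in (12) give $(a+b)q=\delta\,(u/a+\eta+w+v/b)$. Since $v/b=\eta+c\sigma$,
$$
\mathcal I_1=-\frac{c\delta^2}b\,(w+2\eta+c\sigma)\le0. \tag{14}
$$

*Step 3: the term $\mathcal I_2$.* The factor multiplying $\sigma$ in $\mathcal I_2$ equals
$$
2a(\tau-k)+\frac cN\big[2a(k+\tau b)+\tau(a-b)^2\big]+cv-s^2+\frac{a^2}b .
$$
Since $k-\tau=cv/b$ and $k+\tau b=vN/b$, it reduces to
$$
\frac{c^3\tau\delta^2}N+2cv-\frac{c\delta(a+b)}b .
$$
Thus
$$
\mathcal I_2=\frac cb\Big\{2\big[v(1-\eta^2)-u(1-w^2)\big]+\delta(3\tau-1)(a+b)\Big\}+\frac{c^3\tau\sigma\delta^2}N .
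$$
Now
$$
v(1-\eta^2)-u(1-w^2)=\delta\big[1-c(\eta+w)-\eta^2-\eta w-w^2\big],
$$
$$
(3\tau-1)(a+b)=6\eta v-2b-c\delta(3\tau-1).
$$
Substituting these gives
$$
\mathcal I_2=\frac{c\delta^2}b\Big(2w+4\eta+3c\sigma+\frac{c^2\eta v\sigma}N\Big).
$$
By (14), and since $n+2\ge3$, $v\le N$ and $\sigma\le1$,
$$
(n+2)\mathcal I_1+\mathcal I_2\le3\mathcal I_1+\mathcal I_2=-\frac{c\delta^2}b\Big(w+2\eta-\frac{c^2\eta v\sigma}N\Big)\le-\frac{c\delta^2}b(w+\eta). \tag{15}
$$

*Step 4: the term $\mathcal I_3$.* Let $Z=X'-u\omega'/a$. Then $\langle Z,\omega'\rangle=-uq$, so $|Z|^2\ge u^2q^2$. Using $u^2/a=s^2uw/a+cu$, we find
$$
\mathcal I_3=-|Z|^2+q\Big(\frac{u^2}a-\phi\Big)=-|Z|^2-s^2q^2+\frac{ca\delta q}b .
$$
Since $u^2+s^2=a^2+s^2w^2\ge a^2$, (12) yields
$$
\mathcal I_3\le-aq\Big(aq-\frac{c\delta}b\Big)=-\frac{\delta^2}{b^2}(u+a\eta)(w+a\eta)\le0. \tag{16}
$$
Combining (13), (15) and (16) proves the proposition. ∎

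**Proof of Theorem 1.** By (11) and Proposition 7, $\eta=w$ everywhere. Hence $q=0$, and (3) gives $\langle\nabla u,\nabla w\rangle=0$. So $u$ is constant along each meridian of $H$. All meridians meet at the pole, so $u$ is constant. ∎

**Proof of Corollary 4.** This is the flow of [HHI] with their datum $f=\ell^{1-p}$. By [HHI, Theorem 1.1 and §4], the normalized flow exists for all time and stays even. It satisfies uniform $C^k$ estimates, with uniform positive lower bounds for $h$ and the principal radii. By [HHI, Lemma 3.1] it has a monotone functional whose derivative vanishes only at solutions of (1).

The estimates bound this functional and its second time derivative, so its first derivative tends to zero. Hence every subsequential limit is an even solution of (1). By Theorem 1 it is the cap of the prescribed volume, so the whole flow converges. ∎

## 5. Proof of Theorem 2

After multiplying $dV$ by a constant we may assume $dV=u^pd\mu$. Let $M=\int dV$ and
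$$
F=X+c\tau\omega=\nabla u+u\omega,\qquad m=\int(F_1,\dots,F_n)\,dV .
$$
The functions $sF_j$ are the modes of [MWW2, Proposition 2.4]. The functions $F_1,\dots,F_n$ satisfy the Neumann condition, and $F_{n+1}=a\tau$ vanishes on $\partial H$.

We use [MWW2, Lemmas 3.3 and 3.5], which hold for every strictly convex capillary hypersurface with $h>0$. In our notation they state that, for $f\in C^2(H)$,
$$
\int\Gamma(f,f)\,dV\ge n\int f^2dV-\frac nM\Big(\int f\,dV\Big)^2\qquad\text{if }\partial_{\rm out}f=0\text{ on }\partial H, \tag{17}
$$
$$
\int\Gamma(f,f)\,dV\ge\int\Big(n+\frac{cu\operatorname{tr}A^{-1}}{aw}\Big)f^2\,dV\qquad\text{if }f=0\text{ on }\partial H. \tag{18}
$$

Since $dF=A+c\tau I$ and $g=A/u$,
$$
\sum_j\Gamma(F_j,F_j)-\frac{cu\operatorname{tr}A^{-1}}{aw}F_{n+1}^2=u\Big(\operatorname{tr}A+2nc\tau-\frac{c\tau^2}w\operatorname{tr}A^{-1}\Big)\le ua\operatorname{tr}A .
$$
Here we used $2\tau\le w\kappa+\tau^2/(w\kappa)$ for each eigenvalue $\kappa$ of $A$.

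Let $\Delta_cf=a\Delta f-n\langle\nabla a,\nabla f\rangle$. If $f_2$ satisfies the Neumann condition, then $\int f_1\Delta_cf_2\,d\mu=-\int a\langle\nabla f_1,\nabla f_2\rangle\,d\mu$. By (3), $a\operatorname{tr}A=\Delta_cu+nu$. Hence
$$
\int ua\operatorname{tr}A\,dV=\int\big(nu^2-(p+1)a|\nabla u|^2\big)dV .
$$
Apply (17) to $F_1,\dots,F_n$ and (18) to $F_{n+1}$, and add. Since $|F|^2=u^2+|\nabla u|^2$, we obtain
$$
\mathcal E:=\int\Theta\,|\nabla u|^2dV\le\frac{n|m|^2}M,\qquad \Theta:=n+(p+1)a. \tag{19}
$$

Choose a horizontal unit vector $e$ with $\langle m,e\rangle=|m|$, and put $\omega_e=\langle\omega,e\rangle$. This function satisfies the Neumann condition, $\Delta_c\omega_e=-n\omega_e$ and $|\nabla\omega_e|^2=1-\omega_e^2$. Therefore
$$
|m|=\int\langle\nabla u,\nabla\omega_e\rangle\,dV+\int u\,\omega_e\,dV=\frac1n\int\Theta\,\langle\nabla u,\nabla\omega_e\rangle\,dV. \tag{20}
$$

*Case 1: $-1-\frac n{1+c}\le p\le-1$.* Here $0<\Theta\le n$ away from the pole. By (19), (20) and Cauchy–Schwarz,
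$$
\mathcal E\le\mathcal E\cdot\frac1M\int(1-\omega_e^2)\,dV .
$$
The last factor is less than $1$, so $\mathcal E=0$ and $u$ is constant.

*Case 2: $-1<p<0$.* Let $\tilde u$ be the reflection of $u$ in $e^\perp$. Put $\gamma=1+p/2$ and $f=(u^\gamma-\tilde u^\gamma)/2$. We have $0<p+1<\gamma$, and $|\sinh(\rho t)|\le\rho|\sinh t|$ for $0\le\rho\le1$. Hence
$$
\tfrac12|u^{p+1}-\tilde u^{p+1}|\le\frac{p+1}\gamma(u\tilde u)^{p/4}|f| .
$$
The function $f$ is the odd part of $u^\gamma$ and satisfies the Neumann condition. For the unit cap $A=I/a$, so (17) for the unit cap gives
$$
n\int f^2d\mu\le\int a|\nabla f|^2d\mu\le\int a|\nabla u^\gamma|^2d\mu=\gamma^2\int a|\nabla u|^2dV .
$$
Also $\int(u\tilde u)^{p/2}\omega_e^2\,d\mu\le\int\omega_e^2\,dV$. By Cauchy–Schwarz,
$$
\Big(\int u\,\omega_e\,dV\Big)^2=\Big(\int\frac{u^{p+1}-\tilde u^{p+1}}2\,\omega_e\,d\mu\Big)^2\le\frac{(p+1)^2}n\int a|\nabla u|^2dV\int\omega_e^2\,dV .
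$$
In addition,
$$
\Big(\int\langle\nabla u,\nabla\omega_e\rangle\,dV\Big)^2\le\int|\nabla u|^2dV\int(1-\omega_e^2)\,dV .
$$
Insert these two bounds into the first equality of (20) and apply Cauchy–Schwarz in $\mathbb R^2$. This gives
$$
\frac{n|m|^2}M\le\int\big(n+(p+1)^2a\big)|\nabla u|^2dV .
$$
Since $(p+1)^2<p+1$, comparison with (19) gives $\nabla u=0$. ∎

## 6. Proof of Theorem 3

We use two known results. Lehec [L] combined them to prove functional Santaló inequalities. The use of the second in this context goes back to K. Ball, and it is also the tool used in [CHI].

**Yao–Yao partitions** [L, Corollary 5 and Theorem 7]. Suppose a finite Borel measure on $\mathbb R^n$ vanishes on hyperplanes. Then there are a point $z$ and $2^n$ simplicial cones $P$ with apex $0$ such that the sets $z+P$ tile $\mathbb R^n$ and have equal measure. The dual cones
$$
P^*=\{\xi:\langle\xi,x\rangle\ge0\text{ for all }x\in P\}
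$$
also tile $\mathbb R^n$.

**Multiplicative Prékopa–Leindler inequality.** Let $O=(0,\infty)^{n+1}$, and let $K_1,K_2,K_3\subset O$ be bounded Borel sets of positive measure. Suppose that $K_3$ contains the coordinatewise geometric mean of any point of $K_1$ and any point of $K_2$. Then $|K_1||K_2|\le|K_3|^2$. If equality holds, then $K_1=\Lambda K_3$ and $K_2=\Lambda^{-1}K_3$ up to null sets, for a positive diagonal matrix $\Lambda$.

This is the Prékopa–Leindler inequality with Dubuc's equality case [D], applied to the functions $t\mapsto\mathbf 1_{K_j}(e^{t_1},\dots,e^{t_{n+1}})\,e^{t_1+\dots+t_{n+1}}$.

### The choice of centre

Let $K=T\Omega$. Take a Yao–Yao partition for the projection to $\mathbb R^n$ of Lebesgue measure on $K$, and translate horizontally so that its centre is $0$.

The dual cones cover $\mathbb R^n$. Hence every closed half-space of $\mathbb R^n$ with $0$ on its boundary contains one of the cones $P$, and so has positive measure. It follows that $0$ is interior to the projection of $K$.

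### Polarity in the frame

Put $K^*=T\Omega_0^*$ and $C=T\widehat C_\theta$. It suffices to prove $|K||K^*|\le|C|^2$. By (2), with $u(\omega)=\max_{X\in K}\langle X,\omega+cE\rangle$,
$$
K^*=\Big\{r\omega:\omega\in H,\ 0\le r\le\frac1{au}\Big\},\qquad C=\{\zeta:\zeta_{n+1}\ge0,\ |\zeta|+c\zeta_{n+1}\le1\}.
$$
Let $X\in K$ and $0\ne\xi\in K^*$ satisfy $\langle X,\xi\rangle\ge0$. The description of $K^*$ and Cauchy–Schwarz give
$$
1\ge\big(|\xi|+c\xi_{n+1}\big)\Big(\frac{\langle X,\xi\rangle}{|\xi|}+cX_{n+1}\Big)\ge\Big(\sqrt{\langle X,\xi\rangle}+c\sqrt{X_{n+1}\xi_{n+1}}\Big)^2. \tag{21}
$$

### The inequality

Fix a cone $P$. Choose a linear map $G$ of $\mathbb R^{n+1}$ which fixes $E$, maps $[0,\infty)^n$ onto $P$, and has $|\det G|=1$. Then $G^{-t}$ fixes $E$ and maps $[0,\infty)^n$ onto $P^*$. Put
$$
K_1=O\cap G^{-1}K,\qquad K_2=O\cap G^tK^*,\qquad K_3=O\cap C .
$$
Let $x\in K_1$ and $\bar x\in K_2$, and let $\zeta$ be their coordinatewise geometric mean. Applied to $X=Gx$ and $\xi=G^{-t}\bar x$, inequality (21) says that $|\zeta|+c\zeta_{n+1}\le1$. Thus $\zeta\in K_3$, and so $|K_1||K_2|\le|K_3|^2$.

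Now $|K_1|=2^{-n}|K|$ and $|K_3|=2^{-n}|C|$. Therefore
$$
|K|\,\big|K^*\cap(P^*\times\mathbb R)\big|\le2^{-n}|C|^2. \tag{22}
$$
Summing over the $2^n$ cones gives $|K||K^*|\le|C|^2$.

### Equality

Suppose that equality holds in Theorem 3. Then it holds in (22) for every $P$. Fix $P$, let $\Lambda$ be the corresponding diagonal matrix, and put $R=G\Lambda$. The map $R$ preserves $\mathbb R^n$, and $RE=rE$ for some $r>0$.

Since $K$ and $K^*$ are closed, $RK_3\subset K$ and $R^{-t}K_3\subset K^*$. Take $\zeta\in O$ with $|\zeta|+c\zeta_{n+1}=1$, and put $X=R\zeta$ and $\xi=R^{-t}\zeta$. The right side of (21) is then $1$, so equality holds in Cauchy–Schwarz. Since $c>0$, this means
$$
|\xi|^2X_{n+1}=\xi_{n+1}\langle X,\xi\rangle,\qquad\text{that is,}\qquad r^2|R^{-t}\zeta|^2=|\zeta|^2 .
$$
By homogeneity these two quadratic forms agree on $O$, and hence everywhere. So $R/r$ is an orthogonal map fixing $E$.

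It follows that $K$ and $rC$ agree in $P\times\mathbb R$ up to a null set, and that
$$
2^{-n}|K|=|RK_3|=2^{-n}r^{n+1}|C| .
$$
Thus $r$ does not depend on $P$. Hence $K=rC$, and $\Omega$ is a cap.

Finally, $z\mapsto|\Omega_z^*|$ is convex, because $h_z(x)$ is affine in $z$. If $\Omega$ is even, this function is even, so its minimum is at $z=0$. In particular, caps give equality, since $(r\widehat C_\theta)_0^*=r^{-1}\widehat C_\theta$. ∎
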